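\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{law}}

\title{Robust independent component analysis of vectors and tensors with optimal error in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study independent component analysis when the model is only approximately true. The data come from an arbitrary distribution within squared Hellinger distance $\eps$ of a vectorial or tensorial independent component model. The sources are log-concave but otherwise unknown, and their mean kurtoses are bounded away from zero. We give a polynomial-time estimator that recovers the model distribution to within squared Hellinger distance $C\eps$, where $C$ does not depend on the dimension. This order is optimal. The estimated unmixing matrix adapts to the smoothness of each source: its row errors have sum of squares $O(\eps)$ for all sources, and sum $O(\eps)$ for uniform or exponential sources. To our knowledge, dimension-free robust recovery of the distribution was previously available for a non-Gaussian source law with a general mixing matrix only when that law is known to be uniform.
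\end{abstract}

\section{Independent component analysis under misspecification}\label{sec:intro}

When observations are arrays, such as images or video frames, it is often reasonable to assume that their entries are mixed one mode at a time. The tensorial independent component (IC) model of \citet{virta2017} expresses this by writing a vectorized $p_1\times\cdots\times p_r$ observation as
\begin{equation}\label{eq:model}
X=b+\Omega Z,\qquad \Omega=\Omega_r\otimes\cdots\otimes\Omega_1 .
\end{equation}
Here $\Omega_m\in\R^{p_m\times p_m}$ is invertible, $p_m\ge2$, and the $p=p_1\cdots p_r$ components of $Z$ are independent and standardized. The case $r=1$ is classical independent component analysis (ICA). The unmixing matrices can be estimated from fourth moments by TFOBI \citep{virta2017} and by TJADE \citep{virta2018}, which extends the JADE method of \citet{cardoso1993}. \citet{virta2021} showed that a much faster variant, $k$-TJADE, has the limiting distribution of TJADE.

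These results assume that Eq.~\eqref{eq:model} holds exactly. In applications it does not, as \citet{virta2021} point out for their video data, and practitioners rely on the experience that ICA tolerates such departures. For sample cumulants no guarantee of this kind is possible, since an arbitrarily small fraction of outliers can move them anywhere. We ask whether some efficiently computable estimator does have such a guarantee. If the data are within distance $\eps$ of an IC model, can we find a model within distance $O(\eps)$, however large $p$ is?

The difficulty is that the accuracy required of the unmixing matrix depends on the unknown sources. Suppose that the $i$th estimated component contains other sources with total standard deviation $\delta_i$. For smooth sources the fit is good when $\sum_i\delta_i^2$ is small, and robustly estimated moments can achieve this. For uniform sources one needs $\sum_i\delta_i$ to be small, which is more demanding by a factor of up to $\sqrt p$. Other sources lie between these extremes, and all types may occur in one data set. We answer the question affirmatively for all log-concave sources under a kurtosis condition of the TJADE type.

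Section~\ref{sec:review} reviews the closest work. Section~\ref{sec:main} states the main result and describes the refinement procedure on which it rests. Section~\ref{sec:tensor} supplies the initial estimate, where the tensor structure enters. Section~\ref{sec:examples} interprets the bounds for particular sources, and Section~\ref{sec:discussion} lists what remains open. All proofs are in Appendix~\ref{sec:proofs}.

\section{Robust estimation in independent component models}\label{sec:review}

Under an exact model, ICA with unknown sources is well understood. \citet{chen2006} constructed efficient estimators, \citet{samarov2004} studied density estimation, and \citet{samworth2012} introduced maximum likelihood over log-concave sources. \citet{auddy2025} treated growing dimension. Among robust proposals, \citet{nordhausen2008} replace moments by robust scatter matrices, without a dimension-free bound on the error.

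If computation is disregarded, error proportional to the Hellinger distance from the model is attained by the test-based estimators of \citet{birge1983} and \citet{baraud2017}. For the IC model these require a search over exponentially many candidates.

Polynomial-time estimators with dimension-free error began with \citet{diakonikolas2019}, who treated Gaussian and binary product distributions; see also \citet{lai2016}. For ICA, \citet{kothari2018} estimate each column of the mixing matrix with error $\eps^{\Omega(1)}$. Such bounds do not control the distance between distributions, which can be larger by a power of $p$. \citet{jia2023} overcame this for uniform sources. They recover an affine image of the cube within total variation distance $O(\eps)$, using a geometric certificate based on the faces of the cube. This is the result closest to ours. We need no knowledge of the source laws, and we allow them to differ from each other. For the cube itself their theorem remains stronger in two respects: its total variation bound is $O(\eps)$ rather than $O(\sqrt\eps)$, and its outliers may be chosen after seeing the sample.

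Several of our tools are borrowed. The reweighting in Lemmas~\ref{lem:weights} and~\ref{lem:standard} follows \citet{diakonikolas2019}, \citet{steinhardt2018} and \citet{cheng2019}. Combining information across quantiles is familiar from \citet{zou2008}, and our rule for choosing the extreme quantile is in the style of \citet{lepski1990}. Adaptation to the Hellinger modulus of a log-concave law was studied for univariate location by \citet{compton2025}.

\section{An estimator with optimal error}\label{sec:main}

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and let $P$ be the law of $X$ in Eq.~\eqref{eq:model}. The observations are i.i.d.\ from an arbitrary distribution $P^*$ satisfying
\begin{equation}\label{eq:cont}
H^2(P^*,P)\le\eps .
\end{equation}
This includes gross-error contamination and all perturbations in total variation. We use $\|\cdot\|$ for the Euclidean and Frobenius norms.

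\begin{assumption}\label{as:lc}
The components of $Z$ have log-concave densities $f_1,\dots,f_p$.
\end{assumption}

\begin{assumption}\label{as:kurt}
For each mode $m$ and each value of the $m$th index, the mean of the excess kurtoses of the corresponding $p/p_m$ components of $Z$ has absolute value at least $\kappa_0>0$.
\end{assumption}

\begin{assumption}\label{as:R}
For a known $R\ge2$, the singular values of $\Omega$ lie in $[1/R,R]$ and $\|b\|\le R$.
\end{assumption}

Assumption~\ref{as:kurt} is a quantitative form of the TJADE condition, without its allowance for one zero mean. The means may coincide, and individual components may be Gaussian.

We measure unmixing errors in two ways. The first is the minimum distance index of \citet{ilmonen2010}. For a $d\times d$ matrix $G$ it is $D(G)=(d-1)^{-1/2}\inf_B\|BG-I\|$, where $B$ ranges over matrices with one non-zero entry in each row and column. The second uses the row errors and the shift moduli of the sources,
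\[
\delta_i(G)=\frac{(\sum_{j\ne i}g_{ij}^2)^{1/2}}{|g_{ii}|},\qquad \tau_i(a)=H^2\bigl(f_i,f_i(\cdot-a)\bigr).
\]

\begin{theorem}\label{th:main}
There are constants $\eps_0,C>0$, depending only on $r$ and $\kappa_0$, and a randomized algorithm with the following property. Let Assumptions~\ref{as:lc}--\ref{as:R} and Eq.~\eqref{eq:cont} hold for a given $\eps\le\eps_0$. Using a number of observations and arithmetic operations polynomial in $p$, $1/\eps$ and $\log R$, the algorithm returns, with probability at least $0.99$,
\begin{itemize}
\item[(i)] matrices $\hat\Gamma_1,\dots,\hat\Gamma_r$ with $D(\hat\Gamma_m\Omega_m)^2\le C\eps/p$;
\item[(ii)] a $p\times p$ matrix $\hat\Gamma$ such that, after its rows are reordered,
\[
\sum_{i=1}^p\tau_i\bigl(\delta_i(\hat\Gamma\Omega)\bigr)\le C\eps;
\]
\item[(iii)] univariate densities $\hat q_1,\dots,\hat q_p$ such that the law $\hat P$ of $\hat\Gamma^{-1}Y$, with $Y\sim\bigotimes_i\hat q_i$, satisfies $H^2(\hat P,P)\le C\eps$.
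\end{itemize}
\end{theorem}

The next result shows that (iii) has the right order. It also shows that, for $r=1$, misalignments of the size permitted by (ii) cannot be detected under Eq.~\eqref{eq:cont}, whatever the sources are.

\begin{theorem}\label{th:lower}
(i) For uniform sources and $\eps<1$ there are two model distributions with $H^2(P_0,P_1)=2\eps$ and one distribution that is a gross-error $\eps$-contamination of both.

(ii) Let Assumption~\ref{as:lc} hold, and let $\Delta$ have zero diagonal and rows of lengths $\delta_i\le1$. The law $P_\Delta$ of $b+\Omega(I+\Delta)Z$ satisfies $H^2(P_\Delta,P)\le C\sum_i\tau_i(\delta_i)$, with $C$ absolute.
\end{theorem}

The main step towards Theorem~\ref{th:main} is the following statement, which involves neither kurtoses nor the tensor structure.

\begin{theorem}\label{th:refine}
Let Assumption~\ref{as:lc} and Eq.~\eqref{eq:cont} hold with $\|\Omega-I\|^2+\|b\|^2\le\eps$, where $\eps$ is below an absolute constant. Then conclusions (ii) and (iii) of Theorem~\ref{th:main} can be reached, with $C$ absolute and with probability at least $0.999$, using a number of observations and operations polynomial in $p$ and $1/\eps$.
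\end{theorem}

The algorithm repeats the following round. Its input is a matrix $W$ with unit diagonal and a number $\rho$, which is a large constant multiple of $\eps$. The number $L$ is a large absolute constant, and $X_{-i}$ denotes $X$ without its $i$th component.

\begin{definition}[Refinement round]\label{def:round}
Put $Y=WX$.
\begin{enumerate}
\item Compute robust histogram estimates $\hat q_i$ of the marginals of $Y$, as specified in Appendix~\ref{sec:proofs}.
\item The \emph{levels} are $\mu=1/4,1/8,\dots,\mu_{\min}$, where $\mu_{\min}$ is the largest power of two not exceeding $\eps/p$. The \emph{nodes} of component $i$ are the median of $\hat q_i$ and its quantiles of orders $\mu$ and $1-\mu$, for all levels. They delimit \emph{cells}, two of mass $\mu$ for each level. With $|I|$ the length of a cell, put
\[
\hat J_i(\mu)=\sum_{I:\ \hat q_i(I)\ge\mu}\frac{\hat q_i(I)}{|I|^2},\qquad s_{i,\mu}=\{\mu/\hat J_i(\mu)\}^{1/2}.
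\]
Let $\phi_{i,\mu}$ be the continuous function with slope $s_{i,\mu}/|I|^2$ on the cells in this sum, slope zero elsewhere, and mean zero under $\hat q_i$.
\item A \emph{test} $g=(g_1,\dots,g_p)$ consists of continuous functions with values in matrices with $p-1$ columns, linear on each cell and constant beyond the extreme nodes. It must satisfy $\|g_i\|\le1$ and
\[
\sum_i\sum_{\text{nodes }y}m_i(y)\|g_i(y)\|^2\le\rho,
\]
where $m_i(y)$ is the smaller of the two tail masses of $\hat q_i$ at $y$. Put $T_g=\sum_i\{g_i(Y_i)-\int g_i\hat q_i\}X_{-i}$. Reweight a new sample as in Lemma~\ref{lem:weights}, so that the weighted average $\hat\E$ makes $\max_g\hat\E\|T_g\|^2$ small.
\item Put $\hat\theta_{i,\mu}=(s_{i,\mu}/\mu)\,\hat\E[\phi_{i,\mu}(Y_i)X_{-i}]$. A level \emph{passes} if $\|\hat\theta_{i,\mu}\|\le s_{i,\mu}/L^2$. Let $\hat\mu_i$ be the smallest level that passes along with all larger levels. Subtract $\hat\theta_{i,\hat\mu_i}$ from the off-diagonal part of the $i$th row of $W$. If the level $1/4$ fails, leave the row unchanged.
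\end{enumerate}
\end{definition}

The idea of the proof is as follows. Each $\hat\theta_{i,\mu}$ is a Newton step based on the quantile range $[\mu,1-\mu]$. Smaller levels use more of the information in the tails, but they are accurate only while the cells are longer than the unknown error of the row. The obstacle is that step 3 must include all levels, and the components of $Y$ are dependent, so that features at too fine a level might be strongly correlated across rows. We show that a clean observation rarely falls in such cells for many rows at once. Hence the clean data remain nearly feasible in step 3, and the outliers' influence is shared among all rows and levels instead of being paid for each separately.

A round contracts the error provided that the current fit is already close in Hellinger distance. To ensure this, we first add Gaussian noise to the data, which makes all sources smooth, and then remove it slowly, with one round after each reduction.

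\section{The initial estimate for tensorial data}\label{sec:tensor}

The starting point required by Theorem~\ref{th:refine} is obtained from robust second and fourth cumulants.

\begin{theorem}\label{th:init}
Under the conditions and within the resources of Theorem~\ref{th:main}, one can compute, with probability at least $0.999$, a vector $\hat b$ and matrices $\hat\Gamma_m$ that satisfy conclusion (i) and
\[
\|\hat\Gamma_0\Omega-\Pi\|^2+\|\hat\Gamma_0(\hat b-b)\|^2\le C\eps,\qquad \hat\Gamma_0=\hat\Gamma_r\otimes\cdots\otimes\hat\Gamma_1,
\]
for some signed permutation matrix $\Pi$.
\end{theorem}

Theorem~\ref{th:main} follows by applying Theorem~\ref{th:refine}, with $C\eps$ in place of $\eps$, to $\hat\Gamma_0(X-\hat b)$, whose sources are $\Pi Z$. The location is absorbed into the densities $\hat q_i$.

Conclusion (i) shows a benefit of the Kronecker structure. For a fixed proportion of corrupted observations, the error in each mode tends to zero as the array grows. To obtain it we first sum the cumulant tensor over the other modes, as TJADE does. We then contract it once more against the estimated components of those modes, which reduces the error by a factor $\sqrt{p/p_m}$.

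\section{Examples}\label{sec:examples}

Every standardized log-concave density has $\tau_i(a)\ge ca^2$ for $|a|\le1$. Conclusion (ii) therefore always gives $\sum_i\delta_i^2\le C\eps$, and by Theorem~\ref{th:lower} this is the correct order for smooth sources such as the logistic.

For uniform and exponential sources $\tau_i(a)\asymp|a|$, and conclusion (ii) gives $\sum_i\delta_i\le C\eps$. This is the type of bound that \citet{jia2023} obtained for the cube. For gamma sources with a fixed shape $1<\alpha<2$ we have $\tau_i(a)\asymp|a|^\alpha$, and the bound becomes $\sum_i\delta_i^\alpha\le C\eps$. The same algorithm attains all these bounds, row by row, when the types are mixed. For instance, the third-order simulation design of \citet{virta2021}, which combines exponential, uniform and normal entries, satisfies Assumptions~\ref{as:lc} and~\ref{as:kurt}.

\section{Discussion}\label{sec:discussion}

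For log-concave sources satisfying Assumption~\ref{as:kurt}, ICA can be made robust in polynomial time with optimal Hellinger error. The result is theoretical. We have not optimized the polynomial, and we make no claim about practical running times. The refined matrix $\hat\Gamma$ need not be a Kronecker product, although the estimate in conclusion (i) is.

Conclusion (iii) gives total variation error $O(\sqrt\eps)$. It is open whether an error nearly linear in $\eps$ can be reached for all log-concave sources under total variation contamination. Other natural questions concern outliers chosen after the sample is drawn, and unbounded densities such as that of $\chi_1^2$.

\appendix
\section{Proofs}\label{sec:proofs}

The constants $c,C>0$ may change from line to line. They are absolute, except in the proof of Theorem~\ref{th:init}. Each randomized subroutine is called polynomially many times, on new observations, with a failure probability small enough for a union bound. We argue on the event that all calls succeed.

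The distance $H$ does not increase under Markov kernels. Its square is jointly convex, subadditive over products, and at most the Kullback--Leibler divergence or twice the total variation distance. For finite measures and vector-valued $g$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:H}
\begin{split}
\Bigl\|\int g\,dP-\int g\,dQ\Bigr\|&\le H(P,Q)\bigl(\|g\|_{L^2(P)}+\|g\|_{L^2(Q)}\bigr),\\
\|g\|_{L^2(P)}&\le\|g\|_{L^2(Q)}+H(P,Q)\sup\|g\|.
\end{split}
\end{equation}

Call a log-concave density $f$ \emph{regular} if its mean is in $[-1,1]$ and its variance in $[1/4,4]$. Let $F$ be its distribution function. We use the following standard facts \citep{lovasz2007,bobkov1996,bobkov1999,borell1974}.
\begin{itemize}
\item[(L1)] $f(y)\le Ce^{-c|y|}$, the interval $\{f\ge\frac12\sup f\}$ has length at least $c$, and $f(y)$ and $yf(y)$ have total variation at most $C$.
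\item[(L2)] $h=f\circ F^{-1}$ is concave on $(0,1)$, and $c\le h(1/2)\le C$.
\item[(L3)] $\operatorname{Var}_f g\le C\,\E_f(g')^2$ for locally Lipschitz $g$.
\item[(L4)] For any log-concave random vector $\xi$ and $k\ge1$, $(\E\|\xi\|^k)^{1/k}\le Ck(\E\|\xi\|^2)^{1/2}$.
\end{itemize}
We first prove seven lemmas.

\begin{lemma}\label{lem:weights}
Let $\Phi$ take values in $\R^d$, with $\E_P\|\Phi\|^4\le\Lambda$. Let $\mathcal M$ be a set of positive semidefinite matrices of trace at most $\Lambda$, defined by at most $\Lambda$ upper bounds on non-negative combinations of diagonal entries. Suppose that $H^2(P^*,P)\le\eps\le c$ and that an event $E$ satisfies
\[
P(E)\ge1-\eps,\qquad \E_P[\Phi^\top M\Phi;E]\le\lambda\quad(M\in\mathcal M).
\]
With resources polynomial in $d,\Lambda,1/\lambda,1/\eps$ and the inverse failure probability, one can compute a weighted sample average $\hat\E$ such that
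\[
|\hat\E a^\top\Phi-\E_Pa^\top\Phi|\le C\bigl\{\eps\lambda+\eps\,\E_P(a^\top\Phi)^2\bigr\}^{1/2}\quad\text{whenever }aa^\top\in\mathcal M .
\]
\end{lemma}

\begin{proof}
Let $G=E\cap\{dP^*\le4\,dP\}\cap\{\|\Phi\|^4\le\Lambda/\eps\}$. On $\{dP^*>4\,dP\}$ we have $(\sqrt{dP^*}-\sqrt{dP})^2\ge dP^*/4$. Together with Eq.~\eqref{eq:H}, this gives $P^*(G^c)\le12\eps$. Thus $P^\circ=P^*(\cdot\mid G)$ satisfies $P^\circ\le5P|_E$ and $H^2(P^\circ,P)\le C\eps$.

By Chebyshev's inequality, for polynomially large $n$, at least $(1-15\eps)n$ observations lie in $G$. Moreover, their uniform weights $w^\circ$ give every $\Phi^\top M\Phi$ an average of at most $6\lambda$, and every admissible $a^\top\Phi$ an average within $\sqrt{\eps\lambda}$ of its $P^\circ$-mean.

Consider probability weights bounded by $1/\{(1-15\eps)n\}$ and vanishing where $\|\Phi\|^4>\Lambda/\eps$. Minimizing $\max_{M\in\mathcal M}\hat\E\,\Phi^\top M\Phi$ over them is a convex program whose objective is evaluated by semidefinite programming. We can therefore find weights $w$ with value at most $7\lambda$ in polynomial time \citep{grotschel1988}. The bound on the weights implies $H^2(w,w^\circ)\le C\eps$. Apply Eq.~\eqref{eq:H} to $(w,w^\circ)$ and to $(P^\circ,P)$.
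\end{proof}

\begin{lemma}\label{lem:standard}
Let $H^2(P^*,P)\le\eps\le c$.

(i) Suppose that $\operatorname{Cov}_P\Phi\preceq I$, $\E_P\|\Phi-\E_P\Phi\|^4\le\Lambda$ and $\|\E_P\Phi\|\le R$. Then $\E_P\Phi$ can be estimated within $C\sqrt\eps$, with resources polynomial in $d,\Lambda,1/\eps,\log R$.

(ii) Suppose that $P=\bigotimes_{i\le p}q_i$ on $\{1,\dots,N\}^p$. Then one can find $\hat q_i$ with $\sum_iH^2(\hat q_i,q_i)\le C\eps$, with resources polynomial in $p,N,1/\eps$.
\end{lemma}

\begin{proof}
(i) Given an estimate $a_0$ with error at most $R$, apply Lemma~\ref{lem:weights} to $(\Phi-a_0)/\sqrt{1+R^2}$ and $\mathcal M=\{M\succeq0:\tr M\le1\}$. The new error is at most $C\sqrt{\eps(1+R^2)}$. Iterate.

(ii) Suppose that $\sum_iH^2(\hat q_i,q_i)\le\rho$. Initially this holds with $\rho=2p$. Consider vector-valued $g_i$ with $\|g_i\|\le1$ and $\sum_i\int\|g_i\|^2d\hat q_i\le\rho$. Their Gram matrices form a set $\mathcal M$ for the features $1\{Y_i=y\}-\hat q_i(y)$. Independence and Eq.~\eqref{eq:H} give
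\[
\E_P\Bigl\|\sum_i\Bigl\{g_i(Y_i)-\int g_i\,d\hat q_i\Bigr\}\Bigr\|^2\le C(\rho+\rho^2).
\]
Let $q_i^+$ be the marginals of the weights from Lemma~\ref{lem:weights}. Put $g_i=(q_i^+-q_i)/(q_i^++q_i)$, with $0/0=0$, and
\[
A=\sum_i\int g_i\,d(q_i^+-q_i)=\sum_i\int g_i^2\,d(q_i^++q_i)\ge\sum_iH^2(q_i^+,q_i).
\]
By Eq.~\eqref{eq:H}, $\sum_i\int g_i^2d\hat q_i\le2A+2\rho$. So $g$ is admissible after multiplication by $\{\rho/(2A+2\rho)\}^{1/2}$, and Lemma~\ref{lem:weights} yields $A^2\le C\eps(1+\rho)(\rho+A)$. Hence $A\le\rho/2$ as long as $\rho$ exceeds a suitable constant multiple of $\eps$. Iterate.
\end{proof}

For a regular density $f=e^{-V}$, taken upper semicontinuous, and $\sigma>0$, define
\[
f^\sigma(y)=\sup_xf(x)e^{-|y-x|/\sigma}=e^{-V^\sigma(y)},\qquad \psi^\sigma=(V^\sigma)',\qquad \omega(\sigma)=\sigma^2\int(\psi^\sigma)^2f^\sigma,
\]
and $\omega(0)=0$. The function $V^\sigma$ is convex, $|\psi^\sigma|\le1/\sigma$, and
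\begin{equation}\label{eq:env}
f(y-a)\le e^{|a|/\sigma}f^\sigma(y).
\end{equation}
We call $\omega$ the \emph{modulus} of $f$. For $0<\mu\le1/4$ put
\[
J(\mu)=\int_\mu^{1-\mu}\frac{h(u)^2}{\min(u,1-u)^2}\,du .
\]

\begin{lemma}\label{lem:modulus}
(i) For $\lambda\ge1$, $\lambda\omega(\sigma)\le\omega(\lambda\sigma)\le\lambda^2\omega(\sigma)$. Also $\omega(\sigma)\le C\sigma$, and $\omega(\sigma)\ge c\sigma^2$ for $\sigma\le1$.

(ii) $H^2(f,f^\sigma)\le\int f^\sigma-1\le\omega(\sigma)$ and $H^2(f,f(\cdot-\sigma))\le C\omega(\sigma)$. If $\sigma\le1$, then $H^2(f,f(\cdot-\sigma))\ge c\,\omega(\sigma)$.

(iii) $\omega(\sigma)\le C\{\mu+\sigma^2J(\mu)\}$.
\end{lemma}

\begin{proof}
Let $x_-\le x_+$ be the endpoints of the interval on which $V$ has a subgradient in $[-1/\sigma,1/\sigma]$. There $f^\sigma=f$, and outside it $f^\sigma$ decays exponentially at rate $1/\sigma$. Hence, with $f(\pm\infty)=0$,
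\begin{equation}\label{eq:omega}
\omega(\sigma)=\sigma^2\int_{x_-}^{x_+}(V')^2f+\sigma\{f(x_-)+f(x_+)\}.
\end{equation}
Integration by parts also gives
\[
\omega(\sigma)=\sigma^2\int f\,d\psi^\sigma=\sigma^2\int_{-1/\sigma}^{1/\sigma}\varphi(v)\,dv=\sigma\int_{-1}^1\varphi(v/\sigma)\,dv,
\]
where $\varphi(v)$ is the value of $f$ at a point where $v$ is a subgradient of $V$, and is zero if there is no such point. The function $\varphi$ is bounded by $C$ and decreases away from zero. This proves all of (i) except the last bound. That bound follows from
\[
1\le\int f^1=\int y\psi^1f^1\le C\sqrt{\omega(1)},
\]
which uses (L1).

The last term of Eq.~\eqref{eq:omega} bounds $\int f^\sigma-1$. Further, $H(f^\sigma,f^\sigma(\cdot-\sigma))\le\sigma\|(\sqrt{f^\sigma})'\|_{L^2}=\frac12\sqrt{\omega(\sigma)}$. This gives the upper bounds in (ii). For the lower bound let $S\sim f$ and $\phi=\sigma\psi^\sigma$. By (L1), $\Pr(|S-y|<\sigma)\ge c\sigma f(y)$. Therefore
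\[
\E\phi(S+\sigma)-\E\phi(S-\sigma)\ge c\sigma\int f\,d\phi=c\,\omega(\sigma),
\]
whereas $\E\phi(S\pm\sigma)^2\le e\,\omega(\sigma)$ by Eq.~\eqref{eq:env}. Apply Eq.~\eqref{eq:H} and the triangle inequality.

For (iii), we have $-V'=h'\circ F$, and concavity gives $|h'(u)|\le h(u)/\min(u,1-u)$. So the first term in Eq.~\eqref{eq:omega} is at most $2\mu+\sigma^2J(\mu)$. Put $y=f(x_-)$ and $u=F(x_-)$, so that $u\le\sigma y$. If $u>1/2$, then $\sigma\ge c$ and $\sigma y\le C\sigma^2J(\mu)$. Otherwise let $\bar u=\max(u,\mu)$. By concavity $h\ge y/4$ on $[\bar u,3\bar u/2]$, so $J(\mu)\ge cy^2/\bar u$. Thus $(\sigma y)^2\le C\sigma^2J(\mu)\max(\sigma y,\mu)$, which gives the required bound on $\sigma y$. The point $x_+$ is treated in the same way.
\end{proof}

Parts (i) and (ii) imply
\begin{equation}\label{eq:shift}
H^2\bigl(f(\cdot-a),f^\sigma\bigr)\le C(1+a^2/\sigma^2)\,\omega(\sigma).
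\end{equation}

\begin{lemma}\label{lem:product}
Let $S$ have independent components with regular densities $f_i$ and moduli $\omega_i$, and let $\|\E S\|\le1$. Let $\Delta$ have zero diagonal and $i$th row of length at most $\sigma_i\in(0,1]$. Then
\[
H^2\bigl(\law((I+\Delta)S),\law(S)\bigr)\le C\sum_i\omega_i(\sigma_i).
\]
\end{lemma}

\begin{proof}
Write $K$ for the sum. We may assume that $K\le c$. Then $\|\Delta\|^2\le CK$, and $|\log\det(I+\Delta)|\le CK$ because $\tr\Delta=0$. Let $Q$ be the product of the normalized functions $f_i^{\sigma_i}$, so that $H^2(Q,\law(S))\le CK$. Put $\eta=\Delta S$. Since $V_i^{\sigma_i}\le V_i$, the Kullback--Leibler divergence of $\law(S+\eta)$ from $Q$ is at most
\[
\sum_i\E\{V_i^{\sigma_i}(S_i+\eta_i)-V_i^{\sigma_i}(S_i)\}+CK .
\]
Drop the index $i$. We have $\int\psi^\sigma f^\sigma=0$ and $|\sigma\psi^\sigma|\le1$. Eqs.~\eqref{eq:H} and~\eqref{eq:shift} give $|\E\,\sigma\psi^\sigma(S+a)|\le C(1+a^2/\sigma^2)\omega(\sigma)$. Integrate over $a$ from $0$ to $\eta$, which is independent of $S$. By (L4), each summand is at most $C\omega(\sigma)$.
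\end{proof}

\paragraph{Notation for one round.}
Lemmas~\ref{lem:cells}--\ref{lem:round} assume the hypotheses of Theorem~\ref{th:refine}. Let $W^*$ be $\Omega^{-1}$ with its rows rescaled to give a unit diagonal, and let $S^*=W^*X$. The components of $S^*$ are independent, and $\|\E S^*\|^2+\|(W^*)^{-1}-I\|^2\le C\eps$. Hence $X_{-i}=\xi_i+\beta_iS_i^*$, where $\xi_i$ is a linear function of the other components of $S^*$, and
\begin{equation}\label{eq:cov}
\sum_i\|\beta_i\|^2\le C\eps,\qquad \|\E\xi_i\|+\|\E\xi_i\xi_i^\top-I\|_{\rm op}\le C\sqrt\eps .
\end{equation}
Let $\theta_i\in\R^{p-1}$ be the off-diagonal part of the $i$th row of $W-W^*$. With $\omega_i$ the modulus of $Z_i$, put
\[
K(W)=\sum_i\omega_i(\|\theta_i\|).
\]
We assume that $K(W)\le\rho$, where $\eps\le\rho\le c$. Then $\sum_i\|\theta_i\|^2\le C\rho$, and
\[
Y_i=S_i+\eta_i,\qquad S_i=(1+\theta_i^\top\beta_i)S_i^*,\qquad \eta_i=\theta_i^\top\xi_i .
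\]
In these three lemmas $f_i$ denotes the density of $S_i$. It is regular. Its modulus is within a factor of four of $\omega_i$, by Lemma~\ref{lem:modulus}(i), and we do not distinguish the two. Put $\sigma_i=C_0\max(\|\theta_i\|,\eps/p)$, where $C_0\ge2$ is so large that $\E e^{8|\eta_i|/\sigma_i}\le C$. This is possible by (L4).

By Lemma~\ref{lem:product}, $H^2(\law(Y),\bigotimes_if_i)\le C\rho$. Step 1 of the round is carried out as follows. Divide $[-C\log(p/\eps),C\log(p/\eps)]$ into bins of width about $\eps/p$, and assign values outside this range to the extreme bins. Apply Lemma~\ref{lem:standard}(ii), with $C\rho$ in place of $\eps$, and let $\hat q_i$ be the resulting histograms. By (L1), binning changes each $f_i$ by at most $C\eps/p$ in total variation. Consequently
\begin{equation}\label{eq:rho}
\rho_i:=H^2(\hat q_i,f_i)+\omega_i(\sigma_i)+\eps/p\qquad\text{satisfies}\qquad\sum_i\rho_i\le C\rho,
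\end{equation}
and Eq.~\eqref{eq:shift} gives
\begin{equation}\label{eq:Ha}
H_i(a)^2:=H^2\bigl(f_i(\cdot-a),\hat q_i\bigr)\le C\rho_i(1+a^2/\sigma_i^2).
\end{equation}
Let $\mu_i^*$ be the smallest level that is at least $C_1\rho_i$, where $C_1$ is a large absolute constant. Then $\mu_i^*\le2C_1\rho_i$. We omit the index $i$ where no confusion can arise.

\begin{lemma}\label{lem:cells}
(i) At every level, $|\phi_\mu|\le C$, $\sum_ym(y)\phi_\mu(y)^2\le C\mu$, $\int\phi_\mu^2\hat q\le C\mu$, $0\le\phi_\mu'\le1/s_\mu$ and $\int\phi_\mu'\hat q=\mu/s_\mu$. The scale $s_\mu$ increases with $\mu$.

(ii) For $\mu\ge\mu_i^*$, the cells of mass $\mu$ have length at least $\sigma_i$, and $\omega_i(s_\mu)\le C\mu$. If also $\mu\le1/8$, then $s_{2\mu}\le Cs_\mu$. Finally, $s_{1/4}\ge c$.
\end{lemma}

\begin{proof}
(i) The statements about $\phi_\mu'$ and $s_\mu$ follow from the definitions and from $|I|^{-2}\le\hat J(\mu)/\mu$. Let $\phi^0$ be $\phi_\mu$ minus its value at the median. At a node with tail mass $m$,
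\[
|\phi^0|\le s_\mu\sum_{I:\ \hat q(I)\ge\max(m,\mu)}\hat q(I)^{-1/2}\cdot\frac{\hat q(I)^{1/2}}{|I|}.
\]
The masses $\hat q(I)$ form a geometric sequence on each side of the median. The Cauchy--Schwarz inequality gives $|\phi^0|\le C$, and Young's convolution inequality gives $\sum_ym(y)\phi^0(y)^2\le Cs_\mu^2\hat J(\mu)=C\mu$. The integral $\int(\phi^0)^2\hat q$ is at most a constant times this sum. Centering therefore preserves the bounds.

(ii) By Eq.~\eqref{eq:H}, if $C_1$ is large, the true tail masses at the ends of a cell of mass $\mu\ge\mu_i^*$ lie in $[0.9\mu,1.1\mu]$ and $[1.8\mu,2.2\mu]$. A shift by $|I|$ maps one end to the other, so $c\mu\le H^2(f,f(\cdot-|I|))\le C\omega(|I|)$. If $|I|<\sigma_i$, this gives $\mu\le C\rho_i$, which is false for large $C_1$.

The length of a cell is the integral of $1/h$ between the true quantile orders of its ends. By (L2), $h$ varies by a bounded factor on $[\mu/2,2.2\mu]$, and likewise on the right. Thus the two cells of mass $\mu$ have lengths of orders $\mu/h(\mu)$ and $\mu/h(1-\mu)$. It follows that $\hat J(\mu)\asymp J(\mu)$, $J(\mu)\le CJ(2\mu)$ and $J(1/4)\asymp1$. The remaining claims follow from this and Lemma~\ref{lem:modulus}(iii).
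\end{proof}

Let $\mathcal I_i$ be the union of the cells of mass at least $\mu_i^*$. Call a test \emph{smooth} if each $g_i$ is constant on both sides of $\mathcal I_i$. The algorithm does not know which tests are smooth.

\begin{lemma}\label{lem:second}
Every smooth test has $\E_P\|T_g\|^2\le C\rho$. There is also an event $E$ with $P(E)\ge1-\eps$ such that $\E_P[\|T_g\|^2;E]\le C\rho^{3/2}\eps^{-1/2}$ for all tests.
\end{lemma}

\begin{proof}
Write $\bar X_{-i}=(1,X_{-i})$ and $\bar\xi_i=(1,\xi_i)$, and put a zero in front of $\beta_i$ when needed. Let $g$ be matrix-valued and bounded by $C$. Condition on the sources other than $S_i$, and use Eq.~\eqref{eq:env}, (L4) and Eq.~\eqref{eq:H}. This gives
\begin{equation}\label{eq:dom}
\E\|g(Y_i)\bar\xi_i\|^2+\E\{\|g(Y_i)\|^2(1+S_k^2)\}\le C\int\|g\|^2f_i^{\sigma_i}\le C\Bigl(\int\|g\|^2\hat q_i+\rho_i\Bigr)
\end{equation}
for every $k\ne i$.

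We first prove a general bound. Suppose that $\alpha_i\ge\rho_i$, that $\sum_i\alpha_i\le C\rho$, and that the Lipschitz functions $g_i$ satisfy
\[
\|g_i\|+\sigma_i\|g_i'\|\le C,\qquad \int(\|g_i\|^2+\sigma_i^2\|g_i'\|^2)\hat q_i+\Bigl\|\int g_i\hat q_i\Bigr\|\le\alpha_i .
\]
We claim that
\begin{equation}\label{eq:smooth}
\E\Bigl\|\sum_ig_i(Y_i)\bar X_{-i}\Bigr\|^2\le C\rho .
\end{equation}

The terms $\beta_iS_i^*$ contribute at most
\[
C\,\E\Bigl\{\sum_i\|\beta_i\|^2S_i^2\sum_k\|g_k(Y_k)\|^2\Bigr\}\le C\eps,
\]
by Eqs.~\eqref{eq:cov} and~\eqref{eq:dom}, with boundedness used for $k=i$. It remains to treat $T_i=g_i(Y_i)\bar\xi_i$. Let $\E_i$ integrate out $S_i$, and put $D_i=1-\E_i$. These are commuting orthogonal projections.

By Eqs.~\eqref{eq:H} and~\eqref{eq:env},
\[
\Bigl\|\E_iT_i-\Bigl(\int g_i\hat q_i\Bigr)\bar\xi_i\Bigr\|^2\le2H_i(\eta_i)^2\int\|g_i(y)\bar\xi_i\|^2\bigl\{e^{|\eta_i|/\sigma_i}f_i^{\sigma_i}(y)+\hat q_i(y)\bigr\}\,dy .
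\]
Eq.~\eqref{eq:Ha}, H\"older's inequality and (L4) bound the expectation of the right-hand side by $C\rho_i\alpha_i$. Hence $\|\E_iT_i\|_{L^2}\le C\alpha_i$, and $\|\sum_i\E_iT_i\|_{L^2}\le C\rho$.

For $F_i=D_iT_i$ we have $\E\langle F_i,F_k\rangle=\E\langle D_kF_i,D_iF_k\rangle$, a discrete form of the Skorokhod isometry. With (L3), this gives
\[
\E\Bigl\|\sum_iF_i\Bigr\|^2\le\sum_{i,k}\E\|D_kF_i\|^2\le\sum_i\Bigl(\E\|T_i\|^2+C\sum_{k\ne i}\E\Bigl\|\frac{\partial T_i}{\partial S_k}\Bigr\|^2\Bigr).
\]
The chain rule gives
\[
\sum_{k\ne i}\|\partial T_i/\partial S_k\|^2\le C\sigma_i^2\|g_i'(Y_i)\bar\xi_i\|^2+C\|g_i(Y_i)\|^2 .
\]
By Eq.~\eqref{eq:dom}, the $i$th summand above is at most $C\alpha_i$. This proves Eq.~\eqref{eq:smooth}.

Now take any test, and write $g_i-\int g_i\hat q_i=g_i^{\rm in}+g_i^{\rm out}$. Here $g_i^{\rm in}$ agrees with the left-hand side on $\mathcal I_i$ and is extended by constants. The remainder $g_i^{\rm out}$ is bounded by $2$ and is supported on a set of $\hat q_i$-mass $2\mu_i^*$. The cells in $\mathcal I_i$ have length at least $\sigma_i$. So Eq.~\eqref{eq:smooth} applies to $g_i^{\rm in}$, with $\alpha_i=C\{\rho_i+\sum_ym_i(y)\|g_i(y)\|^2\}$. This proves the claim for smooth tests.

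Eq.~\eqref{eq:smooth} also applies, through the constant coordinate of $\bar X_{-i}$, to the continuous function that equals one outside $\mathcal I_i$, is linear on the two cells of mass $\mu_i^*$, and vanishes between them. Therefore $N=\#\{i:Y_i\notin\mathcal I_i\}$ satisfies $\E N^2\le C\rho$. Let $E=\{N^2\le C\rho/\eps\}$, with the same $C$. Then $P(E)\ge1-\eps$ and
\[
\E\Bigl[\Bigl\|\sum_ig_i^{\rm out}(Y_i)X_{-i}\Bigr\|^2;E\Bigr]\le\sqrt{C\rho/\eps}\,\sum_i\E\|g_i^{\rm out}(Y_i)X_{-i}\|^2 .
\]
The last sum is at most $C\sum_i(\rho_i+\|\beta_i\|^2)\le C\rho$, by Eq.~\eqref{eq:dom}.
\end{proof}

\begin{lemma}\label{lem:round}
For every sufficiently large $L$ there is a constant $C_L$ such that, if $K(W)\le\rho$ and $C_L\eps\le\rho\le1/C_L$, the output $W_+$ of a round satisfies $K(W_+)\le CL^{-1/2}\rho$. The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Each $T_g$ is a linear combination of polynomially many features, namely centered hat functions of $Y_i$ multiplied by $X_j$, $j\ne i$. The constraints on a test involve only the diagonal of the Gram matrix of the coefficients. Lemmas~\ref{lem:weights} and~\ref{lem:second} therefore give
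\begin{equation}\label{eq:robust}
|\hat\E T_g-\E_PT_g|\le C\eps^{1/4}\rho^{3/4}
\end{equation}
for all scalar-valued smooth tests.

\medskip\noindent\emph{Distributing the error among the rows.}
Let $\nu_i$ be the largest level $\mu\ge\mu_i^*$ at which
\[
\|(\hat\E-\E_P)\,\phi_{i,\mu}(Y_i)X_{-i}\|>\mu/L^3,
\]
and let $\nu_i=0$ if there is none. Suppose that $\nu=\sum_i\nu_i>\rho$. Take $g_i=c\sqrt{\rho/\nu}\,\phi_{i,\nu_i}v_i^\top$, where $v_i$ is the unit vector along the corresponding error, and $g_i=0$ if $\nu_i=0$. By Lemma~\ref{lem:cells}(i) this is a smooth test. Eq.~\eqref{eq:robust} gives $\rho<\sqrt{\rho\nu}\le CL^3\eps^{1/4}\rho^{3/4}$, which is false for large $C_L$. Hence $\nu\le\rho$.

Let $\mu_i^0$ be the smallest level that is at least $L\rho_i+2\nu_i+L^6\|\beta_i\|^2$. For large $C_L$ these levels exist, and $\sum_i\mu_i^0\le CL\rho$. We take $L\ge C_1$, so that $\mu_i^0\ge\mu_i^*$.

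\medskip\noindent\emph{Accuracy of the Newton steps.}
Fix a row and a level $\mu\ge\mu_i^0$. Write $\phi=\phi_\mu$, $s=s_\mu$ and $\Psi(a)=\E\phi(S_i+a)$. Then
\[
\E\,\phi(Y_i)X_{-i}=\E\,\Psi(\eta_i)\xi_i+\beta_i\,\E\,\phi(Y_i)S_i^* .
\]
By Eq.~\eqref{eq:dom}, the last term has norm at most $C\|\beta_i\|\sqrt\mu\le C\mu/L^3$. Lemma~\ref{lem:cells}(i) gives $\int(\phi')^2\hat q\le\mu/s^2$. Eqs.~\eqref{eq:H} and~\eqref{eq:Ha}, with $\rho_i\le\mu/L$, then give $|\Psi(0)|\le C\mu$ and
\[
|\Psi'(a)-\mu/s|\le CH_i(a)\{\sqrt\mu+H_i(a)\}/s\le CL^{-1/2}(1+a^2/\sigma_i^2)\,\mu/s .
\]
By (L4), $\Psi(\eta_i)-\Psi(0)-(\mu/s)\eta_i$ has $L^2$-norm at most $CL^{-1/2}(\mu/s)\|\theta_i\|$. Now use Eq.~\eqref{eq:cov}, the bound $\sqrt\eps\le L^{-3}$, and $\mu>\nu_i$. We obtain
\begin{equation}\label{eq:newton}
\|\hat\theta_{i,\mu}-\theta_i\|\le C\bigl(L^{-1/2}\|\theta_i\|+L^{-3}s_{i,\mu}\bigr)\qquad(\mu\ge\mu_i^0).
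\end{equation}
Since $\|\theta_i\|\le C\sqrt\rho$ and $s_{1/4}\ge c$, the level $1/4$ passes. The updated row has error $\theta_i^+=\theta_i-\hat\theta_{i,\hat\mu_i}$.

\medskip\noindent\emph{The selected level.}
Suppose first that $\hat\mu_i\le\mu_i^0$. Then $\mu_i^0$ passes, and Eq.~\eqref{eq:newton} gives $\|\theta_i\|\le CL^{-2}s_{\mu_i^0}$. The step has length at most $L^{-2}s_{\hat\mu_i}\le L^{-2}s_{\mu_i^0}$. Lemmas~\ref{lem:modulus}(i) and~\ref{lem:cells}(ii) yield
\[
\omega_i(\|\theta_i^+\|)\le CL^{-2}\omega_i(s_{\mu_i^0})\le CL^{-2}\mu_i^0 .
\]

Suppose next that $\hat\mu_i>\mu_i^0$. The level $\hat\mu_i/2\ge\mu_i^0$ fails, so Eq.~\eqref{eq:newton} gives $s_{\hat\mu_i/2}\le CL^2\|\theta_i\|$. By Lemma~\ref{lem:cells}(ii), $s_{\hat\mu_i}$ obeys a bound of the same form. Eq.~\eqref{eq:newton} at $\hat\mu_i$ now gives $\|\theta_i^+\|\le CL^{-1/2}\|\theta_i\|$, and hence
\[
\omega_i(\|\theta_i^+\|)\le CL^{-1/2}\omega_i(\|\theta_i\|).
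\]
Summing over the rows completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refine}]
For $0<t\le1/2$, let $Z^t=\sqrt{1-t^2}\,Z+tG$, where $G$ is an independent standard normal vector. Its components are independent, standardized and log-concave. Let $P_t$ be the law of $b+\Omega Z^t$, and let $K_t$ be the function $K$ for this model. The target $W^*$ does not depend on $t$.

The law $P_t$ is that of $\sqrt{1-t^2}\,X+tG'$, where $G'\sim N(ab,\Omega\Omega^\top)$ and $a=(1-\sqrt{1-t^2})/t\le1$. This normal law has divergence at most $C\eps$ from $N(0,I)$. By adding standard normal noise to the observations, we can therefore sample from a law within squared Hellinger distance $C\eps$ of $P_t$. So Lemma~\ref{lem:round} applies at every $t$, with $C\eps$ in place of $\eps$.

At $t=1/2$ the sources have Fisher information at most $4$. Lemma~\ref{lem:modulus}(ii) gives $K_{1/2}(I)\le C\|I-W^*\|^2\le C\eps$.

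Let $t'=(1-\eps/p)t$. Conditioning on $Z_i$ and comparing two normal laws gives $H^2(\law Z_i^t,\law Z_i^{t'})\le C\eps/p$. Lemma~\ref{lem:modulus}(ii) and the triangle inequality then yield an absolute constant $C_2\ge1$ with
\[
K_{t'}(W)\le C_2\{K_t(W)+\eps\}
\]
whenever all $\|\theta_i\|\le1$.

Fix $L$ so large that a round reduces the bound $\rho$ to $\rho/(2C_2)$. Then fix $\rho$ as a sufficiently large multiple of $\eps$. Start with $W=I$ and $t=1/2$, and alternate between one round and the replacement of $t$ by $t'$. By induction, $K_t(W)\le\rho$ before every round. After $O\{(p/\eps)\log(p/\eps)\}$ rounds we have $t\le\eps/p$. Perform step 1 once more, and return $\hat\Gamma=W$ and the histograms.

Lemma~\ref{lem:product} and Eq.~\eqref{eq:rho} give $H^2(\hat P,P_t)\le C\eps$. By the bounded variation in (L1), $H^2(\law Z_i^t,\law Z_i)\le Ct$. Thus $H^2(P_t,P)\le C\eps$, which proves (iii). The same estimate and Lemma~\ref{lem:modulus}(ii) give $K(W)\le C\eps$ for the original sources. Since $\delta_i(W\Omega)\le C\|\theta_i\|$, conclusion (ii) follows from Lemma~\ref{lem:modulus}.
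\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:init}]
Constants may now depend on $r$ and $\kappa_0$. We write $O(a)$ for an array of Frobenius norm at most $Ca$. Groups of two or four observations satisfy Eq.~\eqref{eq:cont} with $2\eps$ or $4\eps$.

\medskip\noindent\emph{Covariance.}
Let $\Sigma=\Omega\Omega^\top$, and suppose that we know a matrix $\hat\Sigma\succeq\Sigma$. Initially we take $R^2I$. Put $x=\hat\Sigma^{-1/2}(X_1-X_2)/\sqrt2$. Independence of the sources and (L4) give $\operatorname{Var}(x^\top Bx)\le C\|B\|^2$. Lemma~\ref{lem:standard}(i) thus yields a symmetric $\hat B$ within $C_3\sqrt\eps$ of $\E xx^\top$.

The matrix $\hat\Sigma^{1/2}(\hat B+C_3\sqrt\eps I)\hat\Sigma^{1/2}$ lies between $\Sigma$ and $\Sigma+2C_3\sqrt\eps\,\hat\Sigma$. We use it as the next $\hat\Sigma$. After $C\log R$ iterations, $\hat\Sigma\preceq2\Sigma$. One further estimate gives
\[
\bar\Sigma=\hat\Sigma^{1/2}\hat B\hat\Sigma^{1/2}=\Omega(I+E)\Omega^\top,\qquad\|E\|\le C\sqrt\eps .
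\]

\medskip\noindent\emph{Standardization.}
Let $A_m$ be the current mixing matrices, and let $G_m=\bigotimes_{j\ne m}A_j^\top A_j$. The partial trace of the current $\bar\Sigma$ over the modes other than $m$ equals
\[
\tr(G_m)\,A_m(I+E_m)A_m^\top,\qquad \|E_m\|\le\|E\|\,\|G_m\|/\tr G_m .
\]
Standardizing mode $m$ by this matrix makes $A_m^\top A_m$ proportional to $(I+E_m)^{-1}$ and leaves $E$ unchanged. One pass over the modes makes all condition numbers bounded. In a second pass, $\|E_m\|\le C\sqrt{\eps p_m/p}$.

Now rescale so that $\tr\bar\Sigma=p$. Each $A_m$ is then proportional to $U_m+O(\sqrt{\eps p_m/p})$ with $U_m$ orthogonal, and $A=\bigotimes_mA_m=U+O(\sqrt\eps)$, where $U=\bigotimes_mU_m$. Lemma~\ref{lem:standard}(i) estimates the location in these coordinates within $C\sqrt\eps$.

\medskip\noindent\emph{Fourth cumulants.}
Following \citet{good1975}, form $X_1+\mathrm iX_2-X_3-\mathrm iX_4=A\zeta$. The $\zeta_j$ are independent and invariant in law under multiplication by $\mathrm i$. Also $\E\zeta_j^4=4\kappa_j$, where $\kappa_j$ is the excess kurtosis of $Z_j$. The invariance implies that distinct monomials of degree four in $\zeta$ are uncorrelated. Hence $\frac14\operatorname{Re}(A\zeta)^{\otimes4}$ has covariance operator of norm at most $C$, and mean $\sum_j\kappa_ja_j^{\otimes4}$, where the $a_j$ are the columns of $A$.

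Replace $a_j$ by the column $u_j$ of $U$ in one factor at a time. Each replacement changes the mean by $O(\|A-U\|)$, since the operator norm of a columnwise Kronecker product is at most the product of the operator norms. Lemma~\ref{lem:standard}(i) therefore gives
\[
\hat{\mathcal K}=\sum_j\kappa_ju_j^{\otimes4}+O(\sqrt\eps).
\]

\medskip\noindent\emph{Decomposition.}
Let $\mathcal T=\sum_{j\le d}\lambda_jv_j^{\otimes4}+\mathcal E$ be symmetric, where $(v_j)$ is an orthonormal basis of $\R^d$, $\kappa_0/2\le|\lambda_j|\le C$ and $\|\mathcal E\|\le e\le c$. We claim that one can find, in polynomial time, an orthogonal matrix within $Ce$ of $(v_1,\dots,v_d)$, up to order and signs. The argument combines the Gaussian rounding of \citet{schramm2017} with tensor power iteration \citep{anandkumar2014}.

View $\mathcal T$ as an operator on symmetric matrices. Its spectral projection $\hat{\mathcal Q}$ for eigenvalues exceeding $\kappa_0/4$ in absolute value is within $Ce$, in Frobenius norm, of the projection onto the span of the $v_jv_j^\top$. Let $G$ be a standard normal element of the space of symmetric matrices, and put $g_j=v_j^\top Gv_j$. With probability at least $d^{-C}$,
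\[
g_j\ge\max\Bigl(1,\,2\max_{k\ne j}|g_k|\Bigr),\qquad \hat{\mathcal Q}G=\sum_kg_kv_kv_k^\top+O(eg_j).
\]
Indeed, the part of $G$ orthogonal to $v_jv_j^\top$ is independent of $g_j$ and contributes an error $O(e)$ with probability $0.9$. On this event the leading unit eigenvector $x$ of $\hat{\mathcal Q}G$ is within $Ce$ of $\pm v_j$.

Draw polynomially many $G$, and keep those $x$ with $\langle xx^\top,\hat{\mathcal Q}(xx^\top)\rangle\ge1-Ce$. Each retained $x$ is within $C\sqrt e$ of some $\pm v_j$, and every $j$ occurs. Keep one vector for each $j$. The normalized iteration $x\mapsto\mathcal T(x,x,x,\cdot)$ changes its distance $a$ from $\pm v_j$ to at most $C\{a^3+ea+\|\mathcal E(v_j,v_j,v_j,\cdot)\|\}$. Since $\sum_j\|\mathcal E(v_j,v_j,v_j,\cdot)\|^2\le e^2$, the total error is $O(e)$ after $C\log(d/e)$ iterations. Taking the polar factor proves the claim.

\medskip\noindent\emph{The individual modes.}
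Fix $m$ and put $q=p/p_m$. Contract the other modes of $\hat{\mathcal K}$ with the unit-norm tensor $q^{-1}I_q\otimes I_q$, and symmetrize. The result is $\sum_k\bar\kappa_kv_k^{\otimes4}+O(\sqrt\eps)$, where the $v_k$ are the columns of $U_m$ and the $\bar\kappa_k$ are the means in Assumption~\ref{as:kurt}. The claim gives every $U_m$ within $C\sqrt\eps$.

Let $(w_l)$ be the Kronecker basis of the other modes, and let $(\hat w_l)$ be its estimate. Contract $\hat{\mathcal K}$ with $q^{-1}\sum_l\hat w_l^{\otimes4}$, which has norm $q^{-1/2}$. For every $l$ we have $1-C\eps\le\sum_{l'}\langle w_l,\hat w_{l'}\rangle^4\le1$. So the result is $\sum_k\lambda_kv_k^{\otimes4}+O(\sqrt{\eps/q})$, with $|\lambda_k-\bar\kappa_k|\le C\eps$.

A second use of the claim gives an orthogonal $\hat U_m$ within $C\sqrt{\eps p_m/p}$ of $U_m$, up to order and signs. Let $\hat\Gamma_m$ be $\hat U_m^\top$ times the standardizing matrix of mode $m$. Then $\hat\Gamma_m\Omega_m$ is proportional to a signed permutation matrix plus $O(\sqrt{\eps p_m/p})$, which is conclusion (i). Finally, $\bigotimes_m\hat U_m$ is within $C\sqrt\eps$ of $U$, up to order and signs, which gives the remaining bound.
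\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For (i), translate the cube along one axis by a fraction $\eps$ of its side length. Then $H^2(P_0,P_1)=2\eps$. The measure $(1-\eps)\max(P_0,P_1)$ has mass $1-\eps^2$, and any probability measure dominating it is an $\eps$-contamination of both. For (ii), apply Lemma~\ref{lem:product} with $\sigma_i=\delta_i$, letting $\sigma_i\downarrow0$ for zero rows, and then Lemma~\ref{lem:modulus}(ii).
\end{proof}

\end{document}
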